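\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Vanishing cycles of isolated Cohen-Macaulay codimension $2$
singularities by classical Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We give a short proof of M.~Zach's theorem on the Milnor fibers of isolated
  Cohen-Macaulay codimension $2$ singularities of type $2$ and dimension $2$
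  or $3$: they are simply connected and carry one distinguished vanishing
  cycle in degree $2$. The proof applies ordinary Morse theory to one explicit
  function on a manifold, and it works for matrices of any size.
\end{abstract}

\vspace{0.5cm}
Let $X_\eps$ be the Milnor fiber of an isolated surface or threefold
singularity of codimension $2$ cut out by the maximal minors of a $3\times 2$
matrix. The kernel of the perturbed matrix defines a map
$L : X_\eps \to \PP^1$, and the main theorem of \cite{Zach16} describes the
topology of $X_\eps$ in terms of this map. We show that this description is a
Lefschetz theorem, which can be proved by the method of R.~Bott \cite{Bott59}.
The Milnor fiber is the zero set of three equations on the product of a ball
with $\PP^1$, and we do Morse theory on that product with the norm of the
equations. What has to be checked is one second order Taylor expansion and one
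sign near the boundary of the ball. Stratifications, polar curves and monodromy
are not needed, and surfaces and threefolds are treated together.

Section 1 fixes the notation, states the theorem and compares its known proofs
with the present one. Section 2 contains the lemmas on critical points. In
section 3 we combine them, and we record what the argument gives for larger
matrices.

\section{Background and known techniques}

Throughout, $(X_0,0) \subset (\CC^{n+2},0)$ is an isolated Cohen-Macaulay
codimension $2$ (ICMC2) singularity of dimension $n = 2$ or $3$. Its
\textit{type} is $t$ if its ideal is minimally generated by $t+1$ elements.
By the Hilbert-Burch theorem \cite{Burch68} the ideal is then generated by the
$t$-minors of a matrix
\[
  A \in \Mat(t+1,t;\CC\{\underline x\}), \qquad A(0) = 0.
\]
Every deformation of $(X_0,0)$ is defined by the $t$-minors of a matrix
$A_\eps(x)$ which is holomorphic in $(x,\eps)$ and satisfies $A_0 = A$, see
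\cite{Schaps77}. The main theorem concerns $t=2$. We leave $t$ arbitrary,
since this costs nothing.

Put $\rho(x) = |x|^2$ and $B_r = \{\rho \leq r\}$. We call $B_r$ a
\textit{Milnor ball} if $X_0$ is smooth and $\rho|_{X_0}$ is a submersion at
all points of $X_0$ with $0 < \rho \leq r$.

\begin{definition}
  Let $B_r$ be a Milnor ball and let $\eps$ be small with respect to $r$.
  Suppose that the $t$-minors of $A_\eps$ define a smooth space of dimension
  $n$ near $B_r$. The compact manifold with boundary
  \[
    X_\eps = \{ x \in B_r : \rank A_\eps(x) < t \}
  \]
  is called the Milnor fiber.
\end{definition}

The stabilizations used in \cite{Zach16}, i.e.\ the perturbations transverse to
the rank strata, satisfy the smoothness condition. Indeed they miss the
matrices of rank $\leq t-2$, which have codimension $6 > n+2$. Passing to a
smaller Milnor ball, with $\eps$ small for both radii, only removes a collar
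from $X_\eps$. We are therefore free to take $r$ as small as we like.
All homology and cohomology groups have coefficients in $\ZZ$.

Apart from basic Morse theory and the Hurewicz theorem, the proof uses two
classical facts.
\begin{itemize}
  \item \textit{Curve selection lemma} (\cite[\S 3]{Milnor68}; for the analytic
    case see \cite[chapter 2]{Looijenga84}). If a point $p$ of a real analytic
    manifold lies in the closure of a semianalytic set $S$, then there is a
    real analytic arc $\gamma$ with $\gamma(0) = p$ and $\gamma(\tau) \in S$
    for small $\tau > 0$.
  \item \textit{Theorem of Andreotti and Frankel} \cite{AF59}. The homology of
    a Stein manifold of complex dimension $n$ vanishes in degrees $> n$. The
    interior of $X_\eps$ is Stein, so $H_q(X_\eps) = 0$ for $q > n$.
\end{itemize}

\subsection{Tjurina transform over the smooth locus}

The \textit{Tjurina transform} (cf.\ \cite{FKZ15}) of the space $X$ defined by
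the $t$-minors of a holomorphic $(t+1)\times t$ matrix $C(x)$ is
\[
  Y = \{ (x,[s]) : C(x)\cdot s = 0 \} \subset \CC^{n+2} \times \PP^{t-1}.
\]
We only need the following well-known description of $Y$ over smooth points.

\begin{lemma}
  \label{lem:Tjurina}
  Suppose that $X$ is smooth of codimension $2$ at $x$. Then $C(x)$ has rank
  $t-1$, and $Y \to X$ is an isomorphism over a neighborhood of $x$. At the
  point of $Y$ above $x$, the $t+1$ equations $C(x) \cdot s = 0$, written in an
  affine chart of $\PP^{t-1}$, have linearly independent differentials.
\end{lemma}

\begin{proof}
  If $\rank C(x) \leq t-2$, all $t$-minors would vanish to order at least two
  at $x$, which is impossible. Hence row and column operations with
  holomorphic coefficients near $x$ bring $C$ to the form
  \[
    \begin{pmatrix}
      \mathbf 1_{t-1} & 0 \\ 0 & f_1 \\ 0 & f_2
    \end{pmatrix}.
  \]
  These operations preserve the ideal of $X$, recombine the equations of $Y$
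  invertibly, and change the coordinates on the fibers $\PP^{t-1}$. The ideal
  of $X$ is now $(f_1,f_2)$, so $\D f_1$ and $\D f_2$ are independent at $x$.
  The space $Y$ lies in the chart $s_t = 1$, where its equations are
  $s_1 = \dots = s_{t-1} = f_1 = f_2 = 0$.
\end{proof}

Consequently there is a holomorphic map
\[
  L : X_\eps \to \PP^{t-1}, \qquad x \mapsto \ker A_\eps(x),
\]
whose graph is the Tjurina transform
\[
  Y_\eps = \{ (x,[s]) \in B_r \times \PP^{t-1} : A_\eps(x) \cdot s = 0 \}.
\]
This is the map $x \mapsto \Span A_\eps^T(x)$ of \cite{Zach16}, where the row
space of the matrix is identified with the line annihilated by it.

\subsection{Earlier proofs and the main theorem}

Let $t = 2$, and let $h \in H^2(X_\eps)$ be the pullback under $L$ of the
positive generator of $H^2(\PP^1)$. It generates the part $G$ of positive
degree of $L^* H^\bullet(\PP^1)$.

\begin{definition}[\cite{Zach16}]
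  The classes in
  \[
    G^\perp = \{ [\sigma] \in H_\bullet(X_\eps) : h \cap [\sigma] = 0 \}
  \]
  are called horizontal, and the classes outside $G^\perp$ vertical.
\end{definition}

\noindent
The restriction to positive degrees is implicit in \cite{Zach16}, since the cap
product with $1$ is the identity. The result to be proved is the following.

\begin{theorem}[Main theorem of \cite{Zach16}]
  \label{thm:Main}
  Let $(X_0,0) \subset (\CC^{n+2},0)$ be an ICMC2 singularity of type $t=2$
  with $n=2$ or $3$. Then its Milnor fiber $X_\eps$ is simply connected, and
  \[
    H_\bullet(X_\eps) \cong G^\perp \oplus \ZZ
  \]
  with the second summand in degree $2$. Pullback by $L$ followed by the cap
  product pairs $H^2(\PP^1)$ perfectly with the vertical part
  $H_\bullet(X_\eps)/G^\perp$. For $n=3$ one has $H_2(X_\eps) \cong \ZZ$, and
  every nonzero class in this group is vertical.
\end{theorem}

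For threefolds whose Tjurina transform has isolated singularities, the Betti
numbers were found by A.~Fr\"uhbis-Kr\"uger and M.~Zach \cite{FKZ15}. In
general the transform of $X_0$ can be singular along all of
$\{0\} \times \PP^1$. For this reason \cite{Zach16} first develops a
connectivity theory for complete intersection line singularities. It then glues
their Milnor fibers in an auxiliary rank $1$ perturbation, with separate
arguments for $n=2$ and $n=3$.

A second route was opened in \cite{Zach18}, where determinantal Milnor fibers
are decomposed into bouquets. This rests on M.~Tib\u{a}r's handlebody theorem
\cite{Tibar96}, hence on L\^e's carrousel and stratified Morse theory, applied
inductively along generic flags. It reduces the problem to linear sections of
generic determinantal varieties, which need a study of their own. That study
is carried out in \cite{Zach21}, and gives the cohomology below the middle
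degree for all determinantal smoothings.

We use none of these results. Instead we deduce theorem \ref{thm:Main} from
the following statement, which we prove directly.

\begin{theorem}
  \label{thm:Lefschetz}
  For an ICMC2 singularity of dimension $n = 2$ or $3$ and of any type $t$,
  the Milnor fiber $X_\eps$ is connected, and
  \[
    L_* : \pi_q(X_\eps) \to \pi_q(\PP^{t-1})
  \]
  is bijective for $q < n$ and surjective for $q = n$.
\end{theorem}

The ingredients of the proof are old. The index estimate in lemma
\ref{lem:Index} is that of Bott \cite{Bott59}, in the form given to it for
vector bundles by P.~Griffiths \cite{Griffiths69}. Lefschetz theorems for
degeneracy loci on compact spaces go back to W.~Fulton and R.~Lazarsfeld
\cite{FL81}. The closest to our argument is the one of V.~Mu\~noz and
F.~Presas \cite{MP01}, who apply Bott's method on a Grassmann bundle over a
compact manifold. The use of curve selection in lemma \ref{lem:Shell} is taken
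from J.~Milnor \cite[\S 3]{Milnor68}, and for $t=1$ theorem
\ref{thm:Lefschetz} is a case of H.~Hamm's theorem on complete intersections
\cite{Hamm71}. What we add is the observation that these methods combine on the
product of a Milnor ball with $\PP^{t-1}$, however singular the Tjurina
transform of $X_0$ may be over the origin.

\subsection{An example and the plan of the proof}

Consider the smoothing of a threefold in $\CC^5$ given by
\[
  A_\eps =
  \begin{pmatrix}
    x_1 & x_4 \\ x_2 & x_5 \\ x_3 & x_1 + \eps
  \end{pmatrix},
\]
cf.\ \cite{FKZ15}. For each $[s] \in \PP^1$ the equations
$A_\eps(x) \cdot s = 0$ define an affine plane passing close to the origin.
Thus $L$ is a bundle of balls over $\PP^1$, and the inclusion
$Y_\eps \subset B_r \times \PP^1$ is a homotopy equivalence.

For other matrices the fibers of $L$ are complicated, but the inclusion remains
simple: up to homotopy, the ambient space arises from $Y_\eps$ by attaching
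cells of dimension $>n$. To see this we use the real analytic function
\begin{equation}
  \label{eqn:Phi}
  \varphi_\eps(x,[s]) = e^{-|x|^2}\, \frac{|A_\eps(x)\cdot s|^2}{|s|^2},
\end{equation}
whose zero set in $B_r \times \PP^{t-1}$ is $Y_\eps$.

\vspace{0.3cm}
\noindent
\textit{Step I: The index.} Away from its zeros, $\varphi_\eps$ only has
critical points of index $>n$. The factor $e^{-|x|^2}$ serves to make the
relevant inequality strict.

\vspace{0.3cm}
\noindent
\textit{Step II: The boundary.} On a suitable shell $r \leq \rho \leq R$, the
gradient of $\varphi_\eps$ never points radially inwards.

\vspace{0.3cm}
\noindent
\textit{Step III: Morse theory.} Adding an increasing function of $\rho$ on the
shell makes $\varphi_\eps$ proper. By step II this creates no critical points,
so Morse theory without boundary applies.

\section{Critical points of the norm of the equations}

The \textit{index} of a possibly degenerate critical point is the largest
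dimension of a real subspace on which the Hessian is negative definite.
Hermitian products are linear in the first argument.

\subsection{The index}

\begin{lemma}
  \label{lem:Index}
  Every critical point $p$ of $\varphi_\eps$ with $\varphi_\eps(p) > 0$ has
  index at least $n+1$.
\end{lemma}

\begin{proof}
  After a unitary change of the coordinates $s$ we have
  $p = (x_0,(1:0:\dots:0))$. Write $x = x_0 + y$ and $s = (1,u)^T$, so that
  $z = (y,u) \in \CC^{n+t+1}$ is a chart centered at $p$. The map
  \[
    F(z) = e^{-|x_0|^2/2 - \langle y, x_0 \rangle}\,
    A_\eps(x_0+y) \cdot (1,u)^T \in \CC^{t+1}
  \]
  is holomorphic, and
  \[
    \varphi_\eps = |F(z)|^2\, \frac{e^{-|y|^2}}{1+|u|^2}
    = |F(z)|^2 \left( 1 - |z|^2 + O(|z|^4) \right).
  \]
  Expand $F = F_0 + F_1 + F_2 + \cdots$ into homogeneous terms. By assumption
  $F_0 \neq 0$. The linear part of $\varphi_\eps$ is
  $2 \re \langle F_1(z), F_0 \rangle$, and its quadratic part is
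  \[
    Q(z) = |F_1(z)|^2 + P(z) - |F_0|^2 |z|^2,
    \qquad P(z) = 2 \re \langle F_2(z), F_0 \rangle.
  \]
  Since $p$ is critical, the linear part vanishes, so $F_0$ is not in the image
  of $F_1$. Hence $F_1$ has rank at most $t$, and $K = \ker F_1$ has complex
  dimension $k \geq n+1$.

  Because $P(iz) = -P(z)$, the real quadratic form $P|_K$ has as many positive
  as negative eigenvalues. At most $k$ of its $2k$ eigenvalues are therefore
  positive, and $P \leq 0$ on some real subspace of $K$ of dimension $k$.
  On this subspace $Q(z) \leq -|F_0|^2 |z|^2$.
\end{proof}

\subsection{The choice of the shell}

We regard $\rho$ as a function on $\CC^{n+2} \times \PP^{t-1}$. Let us call a
point $p$ \textit{inward} for $\varphi_\eps$ if
\[
  \varphi_\eps(p) > 0 \quad \textnormal{and} \quad
  \D\varphi_\eps(p) = -\lambda \, \D\rho(p)
  \quad \textnormal{for some } \lambda \geq 0.
\]

\begin{lemma}
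  \label{lem:Shell}
  Let $B_R$ be a sufficiently small Milnor ball and $0 < r < R$. For all
  sufficiently small $\eps$, the function $\varphi_\eps$ has no inward point
  with $r \leq \rho \leq R$.
\end{lemma}

\begin{proof}
  We first choose $R$. As $A(0) = 0$, the function $\varphi_0$ vanishes on
  $V = \{0\} \times \PP^{t-1}$. Hence $\rho > 0$ and $\D\rho \neq 0$ wherever
  $\varphi_0 > 0$. The set $S$ of inward points for $\varphi_0$ is thus given
  in any chart by
  \[
    \varphi_0 > 0, \qquad \D\varphi_0 \wedge \D\rho = 0, \qquad
    \langle \D\varphi_0, \D\rho \rangle \leq 0,
  \]
  so it is semianalytic. Suppose that its closure meets $V$. Curve selection
  gives an analytic arc $\gamma$ with $\gamma(0) \in V$ and
  $\gamma(\tau) \in S$ for $\tau > 0$. The analytic functions
  $\varphi_0 \circ \gamma$ and $\rho \circ \gamma$ vanish at $0$ and are
  positive for $\tau > 0$. So both have positive derivative for small
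  $\tau > 0$, contradicting $\D\varphi_0 = -\lambda\, \D\rho$ with
  $\lambda \geq 0$. Since $V$ is compact, $S$ is therefore disjoint from
  $B_R \times \PP^{t-1}$ for all small $R$. Fix a Milnor ball $B_R$ with this
  property.

  The shell $\{ r \leq \rho \leq R \}$ is compact. It now suffices to find, for
  each of its points $p$, a neighborhood which contains no inward point for
  $\varphi_\eps$ for any small $\eps$.

  \vspace{0.2cm}
  \noindent
  \textit{Case I:} $\varphi_0(p) > 0$. Here $\D\rho(p) \neq 0$, and
  $\D\varphi_0(p)$ lies outside the closed ray spanned by $-\D\rho(p)$. This
  persists under small changes of $p$ and $\eps$.

  \vspace{0.2cm}
  \noindent
  \textit{Case II:} $\varphi_0(p) = 0$. Then $p$ is a point of the Tjurina
  transform $Y_0$ above a smooth point $x$ of $X_0$. In an affine chart of
  $\PP^{t-1}$ write
  \[
    \varphi_\eps = |g_\eps|^2, \qquad
    g_\eps = \frac{e^{-\rho/2}}{|s|}\, A_\eps \cdot s.
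  \]
  By lemma \ref{lem:Tjurina}, $\D g_0(p)$ is surjective, and its kernel
  $T_p Y_0$ projects isomorphically onto $T_x X_0$. As $B_R$ is a Milnor ball,
  $\D\rho$ is nonzero on this kernel. Hence the map $(g_\eps,\rho)$ to
  $\CC^{t+1} \times \RR$ is a submersion at $p$ for $\eps = 0$, and therefore
  on a fixed neighborhood of $p$ for all small $\eps$. At the points of this
  neighborhood where $g_\eps \neq 0$, the map $(|g_\eps|^2,\rho)$ to $\RR^2$ is
  a submersion as well. So $\D\varphi_\eps$ and $\D\rho$ are linearly
  independent there.
\end{proof}

\subsection{Connectivity of the zero set with the ambient space}

The last lemma is standard, see \cite[\S 22]{Milnor63}. We recall the proof,
because our zero set has a boundary.

\begin{lemma}
  \label{lem:Morse}
  Let $M$ be a manifold without boundary and $\psi : M \to [0,\infty)$ a proper
  smooth function. Suppose that $Z = \psi^{-1}(0)$ is a smooth submanifold,
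  possibly with boundary, and that all critical points outside $Z$ have index
  $>n$. Then $(M,Z)$ is $n$-connected: for $0 \leq q \leq n$, every map
  $\sigma : (D^q,\partial D^q) \to (M,Z)$ is homotopic relative to
  $\partial D^q$ to a map into $Z$.
\end{lemma}

\begin{proof}
  The compact submanifold $Z$ is a strong deformation retract of a
  neighborhood $U$. Choose $a>0$ with $\{\psi \leq 4a\} \subset U$, and
  $b > 4a$ with $\psi \circ \sigma \leq b$. Morse functions are dense
  \cite[chapter 6]{Hirsch76}, so we can take one, $\tilde\psi$, with
  $|\tilde\psi - \psi| < a$ everywhere which is arbitrarily $C^2$-close to
  $\psi$ on the compact set $\{ a \leq \psi \leq b+3a \}$. Its critical points
  in this set are then close to critical points of $\psi$. They have index
  $>n$, since negative definiteness on a subspace is an open condition.

  Pick regular values $a' \in (2a,3a)$ and $b' \in (b+a,b+2a)$ of $\tilde\psi$.
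  Then $Z \subset \{\tilde\psi \leq a'\} \subset U$. The set
  $\{\tilde\psi \leq b'\}$ contains the image of $\sigma$, and up to homotopy
  it arises from $\{\tilde\psi \leq a'\}$ by attaching cells of dimension $>n$
  \cite[\S 3]{Milnor63}. Relative to $\partial D^q$, we can thus deform
  $\sigma$ into $U$ and from there into $Z$.
\end{proof}

\section{Application to the Milnor fiber}

\begin{proof}[Proof of theorem \ref{thm:Lefschetz}]
  Take $r < R$ and $\eps$ as in lemma \ref{lem:Shell}, with
  $X_\eps \subset B_r$ the Milnor fiber. Choose a smooth function
  $\kappa : [0,R) \to [0,\infty)$ which vanishes on $[0,r]$, has positive
  derivative on $(r,R)$, and tends to infinity at $R$. Set
  \[
    M = \{ x : |x|^2 < R \} \times \PP^{t-1}, \qquad
    \psi = \varphi_\eps + \kappa \circ \rho.
  \]
  The function $\psi$ is proper, and its zero set is $Y_\eps$.

  At a critical point of $\psi$ with $\rho > r$ we would have
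  $\D\varphi_\eps = -\kappa'(\rho)\, \D\rho \neq 0$. The zeros of
  $\varphi_\eps$ are minima, so $\varphi_\eps$ would be positive there and the
  point would be inward. Lemma \ref{lem:Shell} excludes this. At the points
  with $\rho \leq r$, the function $\kappa \circ \rho$ vanishes together with
  all its derivatives. By lemma \ref{lem:Index}, every critical point of $\psi$
  outside $Y_\eps$ therefore has index $>n$.

  Lemma \ref{lem:Morse} shows that $(M,Y_\eps)$ is $n$-connected. The theorem
  follows, because $L$ is the composition
  \[
    X_\eps \cong Y_\eps \hookrightarrow M \to \PP^{t-1}
  \]
  and the last map is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Main}]
  Since $n \geq 2$, theorem \ref{thm:Lefschetz} shows that $X_\eps$ is simply
  connected. It also provides a map $l : S^2 \to X_\eps$ such that $L \circ l$
  has degree one. Its class $[l] \in H_2(X_\eps)$ satisfies
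  \[
    h \cap [l] = 1 \in H_0(X_\eps) = \ZZ.
  \]
  For $q \neq 2$ the map $h \cap - : H_q(X_\eps) \to H_{q-2}(X_\eps)$ is zero:
  its target vanishes for $q = 0,1,3$, and its source vanishes for $q > 3$ by
  the theorem of Andreotti and Frankel. We obtain an exact sequence
  \[
    0 \longrightarrow G^\perp \longrightarrow H_\bullet(X_\eps)
    \xrightarrow{\ h \cap -\ } \ZZ \longrightarrow 0,
  \]
  which is split by $[l]$. Thus
  $H_\bullet(X_\eps) = G^\perp \oplus \ZZ \cdot [l]$. The pairing of
  $H^2(\PP^1)$ with the second summand takes the value $1$ on the generators,
  so it is perfect.

  If $n=3$, then $L$ is bijective on $\pi_2$, and by the Hurewicz theorem also
  on $H_2$. Hence $H_2(X_\eps) = \ZZ \cdot [l]$, and all its nonzero elements
  are vertical.
\end{proof}

\vspace{0.3cm}
The size of the matrix played no role in theorem \ref{thm:Lefschetz}. For large
$t$ the set $\{0\} \times \PP^{t-1}$ is a component of $Y_0$ of excess
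dimension, but the proof only examines $Y_0$ over a shell, where it is smooth.
Since normal surface singularities are isolated and Cohen-Macaulay, theorem
\ref{thm:Lefschetz} and the Hurewicz theorem also give the following.

\begin{corollary}
  The Milnor fiber of any smoothing of a normal surface singularity in
  $(\CC^4,0)$ is simply connected. The Milnor fiber of an ICMC2 threefold
  singularity of any type $t \geq 2$ is simply connected and has
  $H_2(X_\eps) \cong \ZZ$.
\end{corollary}

For threefolds, the isomorphism $H^2(X_\eps) \cong \ZZ$ was proved in
\cite{Zach21}. The statement on surfaces is mentioned as an open question in
the survey \cite{FKZ21}.

\begin{thebibliography}{99}

\bibitem{AF59}
A.~Andreotti and T.~Frankel,
\textit{The Lefschetz theorem on hyperplane sections},
Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{Bott59}
R.~Bott,
\textit{On a theorem of Lefschetz},
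Michigan Math. J. \textbf{6} (1959), 211--216.

\bibitem{Burch68}
L.~Burch,
\textit{On ideals of finite homological dimension in local rings},
Proc. Cambridge Philos. Soc. \textbf{64} (1968), 941--948.

\bibitem{FKZ15}
A.~Fr\"uhbis-Kr\"uger and M.~Zach,
\textit{On the vanishing topology of isolated Cohen-Macaulay codimension $2$
singularities}, arXiv:1501.01915.

\bibitem{FKZ21}
A.~Fr\"uhbis-Kr\"uger and M.~Zach,
\textit{Determinantal singularities}, arXiv:2106.04855.

\bibitem{FL81}
W.~Fulton and R.~Lazarsfeld,
\textit{On the connectedness of degeneracy loci and special divisors},
Acta Math. \textbf{146} (1981), 271--283.

\bibitem{Griffiths69}
P.~Griffiths,
\textit{Hermitian differential geometry, Chern classes, and positive vector
bundles}, in: Global Analysis (Papers in Honor of K.~Kodaira),
Univ. Tokyo Press, 1969, 185--251.

\bibitem{Hamm71}
H.~Hamm,
\textit{Lokale topologische Eigenschaften komplexer R\"aume},
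Math. Ann. \textbf{191} (1971), 235--252.

\bibitem{Hirsch76}
M.~Hirsch,
\textit{Differential Topology},
Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Looijenga84}
E.~Looijenga,
\textit{Isolated Singular Points on Complete Intersections},
London Math. Soc. Lecture Note Series 77, Cambridge Univ. Press, 1984.

\bibitem{Milnor63}
J.~Milnor,
\textit{Morse Theory},
Ann. of Math. Studies 51, Princeton Univ. Press, 1963.

\bibitem{Milnor68}
J.~Milnor,
\textit{Singular Points of Complex Hypersurfaces},
Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{MP01}
V.~Mu\~noz and F.~Presas,
\textit{Semipositive bundles and Brill-Noether theory}, arXiv:math/0107226.

\bibitem{Schaps77}
M.~Schaps,
\textit{Deformations of Cohen-Macaulay schemes of codimension $2$ and
non-singular deformations of space curves},
Amer. J. Math. \textbf{99} (1977), 669--685.

\bibitem{Tibar96}
M.~Tib\u{a}r,
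\textit{Bouquet decomposition of the Milnor fibre},
Topology \textbf{35} (1996), 227--241.

\bibitem{Zach16}
M.~Zach,
\textit{Vanishing cycles of smoothable isolated Cohen-Macaulay codimension $2$
singularities of type $2$}, arXiv:1607.07527.

\bibitem{Zach18}
M.~Zach,
\textit{Bouquet decomposition for determinantal Milnor fibers},
arXiv:1804.02220.

\bibitem{Zach21}
M.~Zach,
\textit{On the topology of determinantal links}, arXiv:2107.01823.

\end{thebibliography}

\end{document}
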